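\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Rdb}{{\mathbb R}}
\newcommand{\Ddb}{{\mathbb D}}
\newcommand{\Tdb}{{\mathbb T}}
\newcommand{\Zdb}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Decompositions of the closed unit ball]{Operator algebras with contractive approximate identities: decompositions of the closed unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blecher and Read proved that in an operator algebra with a contractive approximate identity, every element of norm less than $1$ is a difference of two elements $a$ with $\|1-2a\|\le 1$. They asked whether every element of the closed unit ball is a difference of two accretive contractions. We give a necessary and sufficient condition for the closed unit ball of every such algebra to admit a decomposition in which each term satisfies prescribed linear operator inequalities. The answer to their question turns out to be positive for function algebras and negative in general. Indeed, the two accretive terms can always be chosen in the Sz.-Nagy--Foias class $C_\rho$ if and only if $\rho>2\pi/(\pi+2)$. We also extend their theorem to the closed ball under a sharp logarithmic condition on the numerical ranges.
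\end{abstract}

\maketitle

\section{Introduction}

By an {\em operator algebra} we mean a norm closed algebra $A$ of operators on a complex Hilbert space $H$. It is {\em approximately unital} if it has a contractive approximate identity (cai), and it is a {\em function algebra} if it lies in a commutative $C^*$-algebra.

In \cite{BRI,BRIII,Bord} Blecher and Read developed an order theory for these algebras, based on the sets
$$
{\mathfrak F}_A=\{a\in A:\|1-a\|\le1\},\qquad {\mathfrak c}_A=\Rdb_+{\mathfrak F}_A,\qquad {\mathfrak r}_A=\{a\in A:a+a^*\ge0\}.
$$
Members of ${\mathfrak r}_A$ are called {\em accretive}, and ${\mathfrak c}_A\subset{\mathfrak r}_A$. The basic decomposition theorem is \cite[Theorem 2.2]{BRIII}: if $A$ is approximately unital and $\|x\|<1$, then $x=a-b$ with $a,b\in\frac12{\mathfrak F}_A$ of norm less than $1$. It reappears among the characterizations of approximately unital algebras in \cite[Theorem 2.1]{Bord}. Blecher and Ozawa extended it to $M$-approximately unital Banach algebras \cite[Theorem 6.1]{BOZ}, and Blecher and Wang to Jordan operator algebras \cite[Theorem 4.1]{BW}.

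All of these results concern the open ball. If $A$ is unital, the formula $x=\frac12(1+x)-\frac12(1-x)$ covers the closed ball $\Ball(A)$ too. But an example following \cite[Theorem 2.2]{BRIII} shows that $\Ball(A)$ need not lie in $\frac12{\mathfrak F}_A-\frac12{\mathfrak F}_A$, and it is asked there whether
\begin{equation}\label{quest}
\Ball(A)\subset({\mathfrak r}_A\cap\Ball(A))-({\mathfrak r}_A\cap\Ball(A)).
\end{equation}
The question is repeated after \cite[Theorem 6.1]{BOZ}, where operator algebras and uniform algebras are singled out. We know of no published answer.

Here we determine which decompositions of the closed ball hold in all approximately unital operator algebras, when each of the two terms is subject to an arbitrary linear operator inequality. The criterion, Theorem \ref{main}, involves only a pair of functions in the disk algebra. It consists of a logarithmic integrability condition, which is already needed for function algebras, and a quadratic inequality related to Julia's lemma. Section 2 proves that the criterion is sufficient. Section 3 proves that it is necessary, using one contraction in one commutative algebra.

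The remaining sections make the criterion explicit. Let $\Delta$ be the disk $|1-2w|\le1$, and let $K\supset\Delta$ be a compact convex subset of the closed right half plane with
\begin{equation}\label{logK}
\int_0^{2\pi}\log\dist\Big(\frac{1+e^{it}}2,\partial K\Big)\,dt>-\infty .
\end{equation}
In Section 4 we show that for each $\epsilon>0$, every $x\in\Ball(A)$ is a difference of two elements of $\frac{1+\epsilon}2{\mathfrak F}_A$ with numerical ranges in $K$. This contains the theorem of Blecher and Read, and \eqref{logK} is necessary if $K$ is symmetric about the point $\frac12$.

In Section 5 we consider the classes $C_\rho$, which increase from the contractions ($\rho=1$) to the operators of numerical radius at most $1$ ($\rho=2$). We prove that every $x\in\Ball(A)$, for every approximately unital $A$, is a difference of accretive elements of class $C_\rho$ if and only if
$$
\rho>\frac{2\pi}{\pi+2}=1.2220\ldots .
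$$
In particular \eqref{quest} is false in general, but true for function algebras.

We finish the introduction with notation and some standard facts. We write $\re T=\frac12(T+T^*)$, and $\otimes$ is the minimal tensor product. If $A$ is unital we assume that its identity is $I_H$. In all cases $A^1=A+\Cdb I_H$. By Meyer's theorem $A^1$, and hence the operator system $A^1+(A^1)^*$, does not depend on the completely isometric representation of $A$. Numerical ranges are computed with the states of $A^1$. A cai for $A$ is also a cai for the $C^*$-algebra $B$ generated by $A$. See \cite[Section 2.1]{BLM} for these facts. So if $A$ is approximately unital but not unital, then $B$ is not unital, and $B^1=B+\Cdb I_H$ has a character $\chi$ with kernel $B$.

Let $m$ be normalized Lebesgue measure on the circle $\Tdb$, let $A(\Ddb)$ be the disk algebra, and let $N^+$ be the Smirnov class. We use the inner-outer factorization in $N^+$, and Smirnov's theorem that $N^+\cap L^p=H^p$ \cite[Chapter II]{Gar}. For a Hilbert space $E$, let $H^2(E)$ and $H^2_-(E)$ consist of the functions in $L^2(\Tdb,E)$ whose Fourier coefficients vanish for $n<0$ and for $n>0$ respectively. Let $\cN(E)$ be the set of measurable $\eta:\Tdb\to E$ for which there is a bounded outer function $h$ with
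$$
h(0)=1,\qquad h\eta\in H^2(E),\qquad \bar h\eta\in H^2_-(E).
$$
For such $\eta$ put
$$
\eta_+=\int h\eta\,dm,\qquad \eta_-=\int\bar h\eta\,dm .
$$
These vectors do not depend on $h$, as one sees by comparing two choices with their product. The class $\cN(E)$ is a version of the intersection of past and future in prediction theory \cite{LM}. Its real valued scalar members are surveyed in \cite{GMR}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(1)] If $\eta\in\cN(E)$ and $D\in B(E)$, then $\langle D\eta,\eta\rangle\in N^+$, and its value at $0$ is $\langle D\eta_+,\eta_-\rangle$.
\item[(2)] If $\eta\in\cN(E)$, $\varphi\in H^\infty$, and $\varphi\eta$ is bounded, then $\varphi\eta\in H^2(E)$ and $\bar\varphi\eta\in H^2_-(E)$. Their integrals are $\varphi(0)\eta_+$ and $\overline{\varphi(0)}\eta_-$.
\item[(3)] If $\omega\ge0$ is continuous on $\Tdb$ and $\log\omega\in L^1$, then there is an outer function $h\in A(\Ddb)$ with $h(0)=1$ and $|h|\le M\omega$ on $\Tdb$, for some constant $M$.
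\end{itemize}
\end{lemma}

\begin{proof}
(1) \ We have $\langle D\eta,\eta\rangle=h^{-2}\langle Dh\eta,\bar h\eta\rangle$, and the last inner product is in $H^1$.

(2) \ Apply Smirnov's theorem to $\varphi h^{-1}\langle h\eta,v\rangle$ and $\varphi h^{-1}\langle v,\bar h\eta\rangle$, for $v\in E$.

(3) \ Choose $v$ smooth on $\{\omega>0\}$, with $\log\omega-1\le v\le\log\omega$. The outer function with modulus $e^v$ extends continuously to $\{\omega>0\}$. It is dominated by the Poisson integral of $\omega$, so it tends to $0$ at the other points of $\Tdb$. Divide it by its value at $0$.
\end{proof}

\section{Decompositions of the closed unit ball}

A {\em pencil} is a function $p(w)=C+wD$ of $w\in\Cdb$, with coefficients in a unital $C^*$-algebra $\cC_p$. For an operator algebra $A$ set
$$
p(a)=C\otimes1+D\otimes a,\qquad A_p=\{a\in A:\re p(a)\ge0\}.
$$
Examples of such sets are ${\mathfrak r}_A$, $\Ball(A)$, $\frac12{\mathfrak F}_A$, and the set of elements with numerical range in a given compact convex set (see Section 4). Intersections correspond to direct sums of pencils.

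Let $d_p(w)$ be the least point of the spectrum of $\re p(w)$. This is a continuous concave function, and we put $K_p=\{w:d_p(w)\ge0\}$. We call $p$ {\em regular} if $d_p(w_0)>0$ for some $w_0$. Nothing is lost by considering only regular pencils, as we explain at the end of Section 3.

For $f\in A(\Ddb)$ with range in $K_p$, consider two conditions on the pair $(p,f)$.
\begin{itemize}
\item[(S)] $\displaystyle\int\log d_p(f)\,dm>-\infty$.
\item[(J)] For every irreducible representation $\tau:\cC_p\to B(E)$ and every $\eta\in\cN(E)$,
$$
\re\big(f(0)\langle\tau(D)\eta_+,\eta_-\rangle\big)\le\int\big\langle\tau(\re p(f))\eta,\eta\big\rangle\,dm .
$$
\end{itemize}
The last integrand is nonnegative, and its integral may be infinite. For constant $\eta$, condition (J) just says that $0\in K_p$. Condition (S) is of Szeg\H{o} type, as in the description of the extreme points of $\Ball(H^\infty)$ by de Leeuw and Rudin \cite{dLR}.

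\begin{theorem}\label{main}
For regular pencils $p$ and $q$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Ball(A)\subset A_p-A_q$ for every approximately unital operator algebra $A$.
\item[(ii)] The same holds for every commutative approximately unital operator algebra.
\item[(iii)] There are $f,g\in A(\Ddb)$, with ranges in $K_p$ and $K_q$ respectively and with $f(z)-g(z)=z$, such that either $f(0)=0$, or both $(p,f)$ and $(q,g)$ satisfy {\rm(S)} and {\rm(J)}.
\end{itemize}
Moreover, $\Ball(A)\subset A_p-A_q$ for every approximately unital function algebra $A$ iff {\rm(iii)} holds with {\rm(J)} replaced by the condition $0\in K_p\cap K_q$.
\end{theorem}

In this section we prove that the conditions on $f$ and $g$ are sufficient. We start from the decomposition $x=f(x)-g(x)$ in $A^1$, and subtract the same element from both terms so as to bring them into $A$. The next lemma supplies this element. It is a relative of the dominated extension theorems for split faces (see e.g.\ \cite{And}), and like \cite[Theorem 2.2]{BRIII} it is proved by successive approximation.

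\begin{lemma}\label{ext}
Let $A$ be approximately unital but not unital, and let $B$ be the $C^*$-algebra it generates. Let $\cE$ be a unital $C^*$-algebra, and view $A^1$ inside $\cD=\cE\otimes B^1$ as $1\otimes A^1$. Let $X,Y\in\cD$ and $N\in\cD_+$. Suppose that $\re\sigma(XY)\le1$ for every pure state $\sigma$ of $\cD$ which annihilates $N$ and $\cE\otimes B$. Then there is $y\in A^1$ with $\chi(y)=1$ such that
$$
\re\sigma(XyY)\le\sigma(1)
$$
for every positive functional $\sigma$ on $\cD$ with $\sigma(N)=0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the weak* compact convex set of positive functionals $\sigma$ on $\cD$ with $\sigma(1)\le1$ and $\sigma(N)=0$. Define a continuous function on $A^1$ by
$$
\nu(y)=\max_{\sigma\in\Sigma}\,\re\sigma(XyY).
$$
The members of $\Sigma$ which annihilate the ideal $J=\cE\otimes B$ form a weak* closed face of the quasi-state space of $\cD$. Each extreme point of this face is $0$ or a pure state. By the Krein--Milman theorem, $\re\sigma(XY)\le\sigma(1)$ on the whole face.

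Let $(e_t)$ be a cai for $A$, and hence for $J$. Write a given $\sigma\in\Sigma$ as $\langle\pi(\cdot)\zeta,\zeta\rangle$, for a unital representation $\pi$. Then $\pi(e_t)$ converges strongly to the projection $Z$ onto the essential subspace of $\pi(J)$, and $Z$ commutes with $\pi(\cD)$. So $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ and $\sigma_2$ are the positive functionals given by $Z\zeta$ and $(1-Z)\zeta$. Both annihilate $N$, and $\sigma_2$ annihilates $J$. If $y\in A^1$, $\chi(y)\ge0$ and $\delta>0$, it follows that
\begin{align*}
\lim_t\,\re\sigma\big(X(y+\delta(1-e_t))Y\big)
&=\re\sigma_1(XyY)+(\chi(y)+\delta)\re\sigma_2(XY)\\
&\le\sigma_1(1)\,\nu(y)+\sigma_2(1)\,(\chi(y)+\delta)\\
&\le\max\{\nu(y),\chi(y)+\delta\}.
\end{align*}
The function $(\sigma,e)\mapsto\re\sigma(X(y+\delta(1-e))Y)$ on $\Sigma\times\Ball(A)$ is affine in each variable and continuous in $\sigma$. By the minimax theorem \cite{Fan} we may interchange the maximum over $\sigma$ and the infimum over $e$. Thus
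\begin{equation}\label{step}
\inf_{e\in\Ball(A)}\nu(y+\delta(1-e))\le\max\{\nu(y),\chi(y)+\delta\}.
\end{equation}

Put $y_0=0$. Suppose that $\chi(y_n)=1-2^{-n}$ and $\nu(y_n)<1$. By \eqref{step} there is $e\in\Ball(A)$ such that $y_{n+1}=y_n+2^{-n-1}(1-e)$ has $\nu(y_{n+1})<1$. Also $\chi(y_{n+1})=1-2^{-n-1}$. The sequence $(y_n)$ converges in norm, and its limit $y$ satisfies $\chi(y)=1$ and $\nu(y)\le1$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem {\rm\ref{main}}]
Assume (iii), and let $x\in\Ball(A)$. We use Sch\"affer's form of the unitary dilation of $x$ (see \cite[Section I.5]{NF}). This is the unitary $U$ on $\ell^2(\Zdb,H)$ given by
$$
(U\xi)_0=x\xi_0+(1-xx^*)^{\frac12}\xi_{-1},\qquad (U\xi)_1=(1-x^*x)^{\frac12}\xi_0-x^*\xi_{-1},
$$
and $(U\xi)_n=\xi_{n-1}$ for all other $n$. Let $P_-,P_0,P_+$ be the projections of $\ell^2(\Zdb)$ onto the coordinates $n<0$, $n=0$, $n>0$. We suppress tensor factors equal to $1$, and identify $H$ with the coordinate $n=0$. For $\varphi\in A(\Ddb)$ we have
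\begin{equation}\label{dil}
P_0\varphi(U)P_0=\varphi(x),\qquad P_-\varphi(U)P_0=0,\qquad P_+\varphi(U)^*P_0=0 .
\end{equation}

Put $\cC=\cC_p\oplus\cC_q$, and let $D\in\cC$ be the coefficient of $w$ in $p\oplus q$. Define
$$
V(z)=\re p(f(z))\oplus\re q(g(z))\in\cC_+,\qquad |z|\le1 .
$$
For $G\in C(\Tdb,\cC)=\cC\otimes C(\Tdb)$, write $G(U)$ for the image of $G$ under the $*$-homomorphism $c\otimes\varphi\mapsto c\otimes\varphi(U)$. By \eqref{dil},
\begin{equation}\label{comp}
\re p(f(x))\oplus\re q(g(x))=P_0V(U)P_0\ge0 .
\end{equation}
If $A$ is unital, or if $f(0)=0$, then $f(x)$ and $g(x)$ lie in $A$ and we are done. So assume that neither is the case.

Let $\omega=\min\{d_p(f),d_q(g)\}$, so that $\omega(z)$ is the least point of the spectrum of $V(z)$. By (S) and Lemma \ref{basic} (3) there is an outer $h\in A(\Ddb)$ with $h(0)=1$ and $|h|\le M\omega$ on $\Tdb$. The inequality persists in $\Ddb$, because $V$ is harmonic and $|h|$ is subharmonic. Set $k=hV^{-\frac12}$ where $\omega>0$, and $k=0$ elsewhere. Since $\|k\|\le M\omega^{\frac12}$, the function $k$ is continuous on $\overline{\Ddb}$. Also
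\begin{equation}\label{kV}
kV^{\frac12}=V^{\frac12}k=h1,\qquad k^*V^{\frac12}=\bar h1 .
\end{equation}
We will take
\begin{equation}\label{ab}
a=f(x)-f(0)\,h(x)yh(x),\qquad b=g(x)-f(0)\,h(x)yh(x),
\end{equation}
for some $y\in A^1$ with $\chi(y)=1$. Then $a-b=x$, and $a,b\in A$ because $f(0)=g(0)$. By \eqref{comp}, we will have $a\in A_p$ and $b\in A_q$ provided that
\begin{equation}\label{goal}
\re\big(f(0)\,D\otimes h(x)yh(x)\big)\le P_0V(U)P_0 .
\end{equation}

Let $\cE=\cC\otimes B(\ell^2(\Zdb))$ and $\cD=\cE\otimes B^1$. The matrix of $U$ differs from that of the bilateral shift $S$ in at most four entries, and the differences lie in $B$. Hence $T=k(U)$ is in $\cD$, and its image in $\cD/(\cE\otimes B)=\cE$ is $k(S)$. We claim that Lemma \ref{ext} applies with
$$
X=f(0)\,T\,(D\otimes P_0),\qquad Y=T,\qquad N=T^*P_-T+TP_+T^* .
$$

Indeed, let $\sigma$ be a pure state annihilating $N$ and $\cE\otimes B$. It is given by a unit vector $\zeta$ in an irreducible representation $\pi$ of $\cE$. Write ${\mathbb K}$ for the compact operators on $\ell^2(\Zdb)$. If $\pi$ vanishes on the ideal $\cC\otimes{\mathbb K}$, then $\sigma(XY)=0$. Otherwise $\pi$ is irreducible on this ideal, and is determined by its restriction to it. We may then assume that $\pi=\tau\otimes{\rm id}$ on $E\otimes\ell^2(\Zdb)=L^2(\Tdb,E)$, where $\tau$ is an irreducible representation of $\cC$. Now $\pi(k(S))$ is multiplication by $\tau(k)$, so $\sigma(N)=0$ says that
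$$
\tau(k)\zeta\in H^2(E),\qquad\tau(k)^*\zeta\in H^2_-(E).
$$
Since $V$ is invertible almost everywhere, we may define $\eta=\tau(V)^{-\frac12}\zeta$. The two functions just displayed are $h\eta$ and $\bar h\eta$, and so $\eta\in\cN(E)$. The representation $\tau$ factors through $\cC_p$ or $\cC_q$. Therefore (J) gives
$$
\re\sigma(XY)=\re\big(f(0)\langle\tau(D)\eta_+,\eta_-\rangle\big)\le\int\langle\tau(V)\eta,\eta\rangle\,dm=\|\zeta\|^2=1,
$$
which proves the claim.

Let $y$ be given by Lemma \ref{ext}. Represent $\cC$ faithfully and unitally on a Hilbert space $E_0$. Take $\xi\in E_0\otimes H$, placed in the coordinate $n=0$, and let $\sigma$ be the vector functional of $\zeta=V(U)^{\frac12}\xi$. By \eqref{kV}, $T\zeta=h(U)\xi$ and $T^*\zeta=h(U)^*\xi$. So \eqref{dil} shows that $\sigma(N)=0$, and that
$$
\sigma(XyY)=f(0)\big\langle(D\otimes P_0\otimes y)h(U)\xi,h(U)^*\xi\big\rangle=f(0)\big\langle(D\otimes h(x)yh(x))\xi,\xi\big\rangle .
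$$
The real part of this is at most $\sigma(1)=\langle V(U)\xi,\xi\rangle$. This proves \eqref{goal}, and hence (i).

Finally, let $B$ be commutative, and assume only $0\in K_p\cap K_q$ in place of (J). View $x$ as a function on the spectrum of $B^1$. The right side of \eqref{goal} is then $V\circ x$. We apply Lemma \ref{ext} with
$$
\cE=\cC,\qquad X=f(0)(k\circ x)D,\qquad Y=k\circ x,\qquad N=0 .
$$
Modulo $\cC\otimes B$, the element $\re(XY)$ equals $V(0)^{-\frac12}\re(f(0)D)V(0)^{-\frac12}$. This is at most $1$, since
$$
V(0)-\re(f(0)D)=\re p(0)\oplus\re q(0)\ge0 .
$$
We obtain $y\in A^1$ with $\chi(y)=1$ and $\re(XyY)\le1$. Multiplying on both sides by $(V\circ x)^{\frac12}$ and using \eqref{kV} gives \eqref{goal}.
\end{proof}

{\bf Remark.} The proof uses only two properties of the closed subspace $A$: that the elements \eqref{ab} belong to it, and that it contains a cai for $B$. Both hold for approximately unital Jordan operator algebras in $B(H)$ (see \cite[Section 2]{BW}). So the positive results of this paper are valid for those algebras too.

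\section{A commutative operator algebra which tests all decompositions}

We first construct a function algebra which detects (S). Let $A_0$ consist of the pairs $(F,G)$, where $F$ is continuous on $\{|z|\le1,\ |w|\le\frac12\}$ and analytic in the interior, $G\in A(\Ddb)$, and
$$
G(1)=0,\qquad F(0,w)=G(w)\quad\text{for }|w|\le\tfrac12 .
$$
With the supremum norm this is a nonunital function algebra. The functions $u_n(w)=((1-w)/2)^{\frac1n}$, placed in both coordinates, form a cai. Let $x_0=(z,0)\in\Ball(A_0)$.

\begin{lemma}\label{necS}
Let $p,q$ be regular pencils, and suppose that $x_0=a-b$ with $a=(F,G)\in(A_0)_p$ and $b\in(A_0)_q$. Put $f(z)=F(z,0)$ and $g(z)=f(z)-z$. Then $f$ and $g$ have ranges in $K_p$ and $K_q$, and $0\in K_p\cap K_q$. If $f(0)\ne0$, then $(p,f)$ and $(q,g)$ satisfy {\rm(S)}.
\end{lemma}

\begin{proof}
The functions $F$, $F-z$ and $G$ take values in $K_p$, $K_q$ and $K_p\cap K_q$ respectively. This gives the first assertions.

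Suppose that $f(0)=G(0)\ne0$. Then $G$ is not constant. So in the expansion $F(z,w)=\sum_jF_j(z)w^j$ there is $j\ge1$ with $F_j(0)\ne0$. As $F_j\in A(\Ddb)$, we have $\log|F_j|\in L^1$. For $z,\lambda\in\Tdb$, convexity gives
$$
f(z)+2^{-j-1}\lambda F_j(z)=\int F(z,w/2)\,\big(1+\re(\lambda\bar w^j)\big)\,dm(w)\in K_p .
$$
Thus $K_p$ contains the disk with center $f(z)$ and radius $2^{-j-1}|F_j(z)|$. Choose $w_0$ with $d_p(w_0)>0$, and let $t=2^{-j-1}|F_j(z)|/(1+\|f-w_0\|_\infty)$. Then $f(z)+t(f(z)-w_0)\in K_p$. By the concavity of $d_p$,
$$
d_p(f(z))\ge\frac t{1+t}\,d_p(w_0)\ge c\,|F_j(z)|,
$$
with $c>0$ independent of $z$. This proves (S) for $(p,f)$. The same argument, applied to $F-z$, proves it for $(q,g)$.
\end{proof}

This completes the proof of the statement on function algebras in Theorem \ref{main}. To detect (J) we enlarge $A_0$.

Let $I$ be the set of inner functions $\theta$ with $|\theta(0)|\ge\frac12$. For $\theta\in I$ let $H_\theta=H^2\ominus z\theta H^2$, and let $S_\theta$ be the compression to $H_\theta$ of multiplication by $z$. The space $H_\theta$ contains $1$ and $\theta$. Hence
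$$
Q_\theta\xi=\theta(0)^{-1}\xi(0)\,\theta
$$
defines a rank one idempotent on $H_\theta$, of norm $1/|\theta(0)|$, and $S_\theta Q_\theta=Q_\theta S_\theta=0$. We recall that $\|1-Q\|=\|Q\|$ for any idempotent $Q\ne0,1$ on a Hilbert space.

Let $A_1$ consist of the triples $a=(F,G,\alpha)$, where $(F,G)\in A_0$, and $\alpha=(\alpha_\theta)_{\theta\in I}$ is a bounded family of scalars with
$$
\lim_{r\nearrow1}\ \sup\{|\alpha_\theta|:|\theta(0)|\ge r\}=0 .
$$
The operations are coordinatewise. Writing $f=F(\cdot,0)$, put
\begin{equation}\label{atheta}
a_\theta=f(S_\theta)(1-Q_\theta)+\alpha_\theta Q_\theta=f(S_\theta)+(\alpha_\theta-f(0))Q_\theta .
\end{equation}
Each map $a\mapsto a_\theta$ is a homomorphism. We identify $a$ with the operator $(F,G)\oplus\bigoplus_\theta a_\theta$.

\begin{lemma}\label{iscai}
$A_1$ is a commutative approximately unital operator algebra, and $x_1=(z,0,0)$ lies in $\Ball(A_1)$.
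\end{lemma}

\begin{proof}
We have $|\alpha_\theta|\le\|a_\theta\|\le2\|f\|_\infty+2|\alpha_\theta|$. So the operator norm is equivalent to the complete norm $\max\{\|F\|_\infty,\|G\|_\infty,\|\alpha\|_\infty\}$.

For $n\ge2$ let $e_n=(u_n,u_n,\alpha^n)$, where $\alpha^n_\theta=u_n(0)$ if $|\theta(0)|\le1-\frac1n$, and $\alpha^n_\theta=0$ otherwise. The equivalent norm shows that $(e_n)$ is an approximate identity. In the two cases $(e_n)_\theta$ equals $u_n(0)1$ and $u_n(0)(1-Q_\theta)$ respectively. Hence $\|e_n\|\le\frac n{n-1}$, and $(\frac{n-1}ne_n)$ is a cai. Finally, $(x_1)_\theta=S_\theta$ is a contraction.
\end{proof}

\begin{proof}[End of the proof of Theorem {\rm\ref{main}}]
It remains to show that (ii) implies (iii). Write $x_1=a-b$ with $a=(F,G,\alpha)\in(A_1)_p$ and $b\in(A_1)_q$. Lemma \ref{necS} applies to $(F,G)$, so we need only verify (J) for the functions $f$ and $g$ defined there. We do this for $(p,f)$, the other case being identical. Fix $\tau:\cC_p\to B(E)$, and omit $\tau$ from the notation.

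A function $\xi\in H^2(E)$ lies in $E\otimes H_\theta$ iff $\bar\theta\xi\in H^2_-(E)$. For such $\xi$, the inequality $\re p(a_\theta)\ge0$ and \eqref{atheta} give
\begin{equation}\label{pick}
\re\Big(\frac{f(0)-\alpha_\theta}{\theta(0)}\Big\langle D\xi(0),\int\bar\theta\xi\,dm\Big\rangle\Big)\le\int\langle\re p(f)\,\xi,\xi\rangle\,dm .
\end{equation}

Let $\eta\in\cN(E)$. We approximate $\eta$ by functions $\xi$ of this kind, using the factorization behind Dyakonov's description of moduli of functions in model spaces \cite{Dy}. By Lemma \ref{basic} (1), $\psi=\|\eta\|^2$ is the boundary function of a member of $N^+$. So we may write
$$
1+\psi/n=\theta_nO_n^2,
$$
with $\theta_n$ inner, $O_n$ outer, and $O_n(0)>0$. On $\Tdb$ the left side is at least $1$, and equals $|O_n|^2$. Thus $1/O_n\in H^\infty$, and $\overline{O_n}=\theta_nO_n$ on $\Tdb$. Since $\log(1+\psi)\in L^1$, dominated convergence gives
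$$
O_n(0)^2=\exp\int\log(1+\psi/n)\,dm\to1,\qquad\theta_n(0)=\frac{1+\psi(0)/n}{O_n(0)^2}\to1 .
$$
In particular $\theta_n\in I$ for large $n$, and $\alpha_{\theta_n}\to0$.

The function $\xi_n=\eta/O_n$ is bounded by $\sqrt n$, and $\bar\theta_n\xi_n=\eta/\overline{O_n}$. By Lemma \ref{basic} (2), $\xi_n\in E\otimes H_{\theta_n}$, and
$$
\xi_n(0)=\frac{\eta_+}{O_n(0)},\qquad\int\bar\theta_n\xi_n\,dm=\frac{\eta_-}{O_n(0)} .
$$
Put $\theta_n$ and $\xi_n$ into \eqref{pick}. The left side tends to $\re(f(0)\langle D\eta_+,\eta_-\rangle)$. The right side is at most $\int\langle\re p(f)\,\eta,\eta\rangle\,dm$, since $\re p(f)\ge0$ and $|O_n|\ge1$. This is (J).
\end{proof}

{\bf Remark.} Suppose that $p$ is not regular. If $K_p$ has no interior, then it lies in a line, and this forces $F=0$ in Lemma \ref{necS}. So a decomposition valid for all $A$ exists only in the trivial case that $0\in K_p$ and $\overline{\Ddb}\subset K_q$.

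If $K_p$ has an interior point $w_0$, represent $\cC_p$ on a Hilbert space and put $V_0=\re p(w_0)$. Then $|\langle D\xi,\xi\rangle|\le M\langle V_0\xi,\xi\rangle$ for some $M$. If $V_0=0$ then $A_p=A$. Otherwise $D=V_0^{\frac12}D'V_0^{\frac12}$ for a bounded operator $D'$ on the closure of the range of $V_0$, and the regular pencil $1+(w-w_0)D'$ defines the same sets $A_p$.

\section{Decompositions with prescribed numerical range}

To a closed half plane $\Gamma=\{w:\re(\bar\lambda w)\le\beta\}$, where $|\lambda|=1$, and to a closed disk $\Gamma=\{w:|w-c|\le R\}$, we attach the pencils
$$
p_\Gamma(w)=\beta-\bar\lambda w\qquad\text{and}\qquad p_\Gamma(w)=\begin{bmatrix}R&2(w-c)\\0&R\end{bmatrix}.
$$
They define the conditions $\re(\bar\lambda a)\le\beta1$ and $\|a-c1\|\le R$. In both cases $d_{p_\Gamma}(w)=\dist(w,\partial\Gamma)$ for $w\in\Gamma$.

A continuous family of half planes or disks indexed by $\Tdb$ gives a pencil over $C(\Tdb)$ or $C(\Tdb,M_2)$. The irreducible representations of these algebras are point evaluations. So for such pencils, and for finite direct sums, (J) may be checked for one $\Gamma$ at a time. The next lemma does this. The disk $\Gamma'$ in it is the horodisk from Julia's lemma.

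\begin{lemma}\label{julia}
Let $\Gamma$ be a closed disk of radius $R$, or a closed half plane (with $R=\infty$). Let $f\in A(\Ddb)$ have range in $\Gamma$. Then $(p_\Gamma,f)$ satisfies {\rm(J)} in each of the following cases.
\begin{itemize}
\item[(1)] $0\in\Gamma$, and $f(\Tdb)$ lies in the interior of $\Gamma$.
\item[(2)] For some $\zeta\in\Tdb$ and $c>0$, the function $f$ is analytic near $\zeta$, $f(\zeta)\in\partial\Gamma$, and $\dist(f(z),\partial\Gamma)\ge c|z-\zeta|^2$ on $\Tdb$. In addition, $0$ lies in the closed disk $\Gamma'\subset\Gamma$ which is tangent to $\partial\Gamma$ at $f(\zeta)$ and whose radius $R'$ is given by
$$
\frac1{R'}=\frac1R+\frac1{|f'(\zeta)|}.
$$
\end{itemize}
The requirement $0\in\Gamma'$ is automatic if $f(\zeta)=0$.
\end{lemma}

\begin{proof}
Write $p=p_\Gamma$. Suppose that $\tilde f\in A(\Ddb)$ has range in $\Gamma$, and that $|f-\tilde f|\le Md_p(f)$ on $\Tdb$ for some $M$. Let $\eta$ be such that the integral in (J) is finite. Then $d_p(f)\|\eta\|^2$ is integrable, so $(f-\tilde f)\langle D\eta,\eta\rangle\in N^+\cap L^1=H^1$ by Lemma \ref{basic} (1). Therefore
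\begin{align*}
\re\big((f(0)-\tilde f(0))\langle D\eta_+,\eta_-\rangle\big)&=\int\big\langle(\re p(f)-\re p(\tilde f))\eta,\eta\big\rangle\,dm\\
&\le\int\langle\re p(f)\,\eta,\eta\rangle\,dm .
\end{align*}
It thus suffices to find such functions $\tilde f$ with $\tilde f(0)$ arbitrarily small. In case (1) take $\tilde f=0$.

In case (2), let $\iota$ be the orientation preserving isometry of the plane which takes $f(\zeta)$ to $0$, and $\Gamma$ onto $\{0\}\cup\{w:\re\frac1w\ge\frac1{2R}\}$. Put $\varphi(z)=\iota(f(\zeta z))$. Then $\varphi(1)=0$, and $\re\varphi>0$ on $\Ddb$. Since $\re\varphi$ has a minimum on $\Tdb$ at $1$, the derivative $\varphi'(1)$ is real. It is negative by Harnack's inequality. So $\varphi'(1)=-\gamma$, where $\gamma=|f'(\zeta)|>0$.

The interior of $\iota(\Gamma')$ consists of the $\alpha$ with $\re\frac1\alpha>\frac1{2R}+\frac1{2\gamma}$. For such $\alpha$ let
$$
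\varphi_\alpha(z)=\Big(\frac1\alpha+\frac z{\gamma(1-z)}\Big)^{-1}.
$$
Since $\re\frac z{1-z}\ge-\frac12$ on $\Ddb$, this M\"obius function is bounded on $\Ddb$, with values in $\iota(\Gamma)$. Also $\varphi_\alpha(0)=\alpha$, $\varphi_\alpha(1)=0$ and $\varphi_\alpha'(1)=-\gamma$. Hence $\varphi-\varphi_\alpha=O(|1-z|^2)$ on $\Tdb$. Take $\tilde f(z)=\iota^{-1}(\varphi_\alpha(\bar\zeta z))$, and let $\alpha\to\iota(0)$.
\end{proof}

\begin{theorem}\label{numr}
Let $K$ be a compact convex subset of the closed right half plane which contains $\Delta=\{w:|1-2w|\le1\}$.
\begin{itemize}
\item[(1)] Suppose that \eqref{logK} holds. Let $A$ be an approximately unital operator algebra, and let $\epsilon>0$. Then every $x\in\Ball(A)$ equals $a-b$ for some $a,b\in\frac{1+\epsilon}2{\mathfrak F}_A$ with numerical ranges in $K$.
\item[(2)] Suppose that $K=1-K$ and that \eqref{logK} fails. Then the contraction $x_0$ in the function algebra $A_0$ is not a difference of two elements with numerical ranges in $K$.
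\end{itemize}
\end{theorem}

\begin{proof}
Let $p_K$ be the pencil over $C(\Tdb)$ formed by the supporting half planes of $K$. It defines the condition that the numerical range lie in $K$. Also $d_{p_K}(w)=\dist(w,\partial K)$ for $w\in K$.

(1) \ Let $t=\frac{1+\epsilon}2$, let $\Gamma_t$ be the disk $|w-t|\le t$, and put $p=q=p_K\oplus p_{\Gamma_t}$. This pencil is regular, with $w_0=\frac12$. Take $f(z)=\frac12(1+z)$ and $g(z)=f(-z)$. By symmetry it suffices to check (S) and (J) for $f$.

On $\Tdb$ we have $\re f=|f|^2$, and so
$$
\dist(f,\partial\Gamma_t)=\frac{2t\re f-|f|^2}{t+|f-t|}\ge\frac\epsilon{8t}\,|1+z|^2 .
$$
Together with \eqref{logK} this gives (S). It also gives (J) for $\Gamma_t$, by Lemma \ref{julia} (2) with $\zeta=-1$.

Now let $\Gamma$ be a supporting half plane of $K$. If $\partial\Gamma$ misses $\Delta$, then Lemma \ref{julia} (1) applies. Otherwise $\partial\Gamma$ is tangent to $\Delta$ at a point $f(\zeta)$. Then $\dist(f(z),\partial\Gamma)=\frac14|z-\zeta|^2$ on $\Tdb$, and $\Gamma'=\Delta$ contains $0$. So Lemma \ref{julia} (2) applies. The result now follows from Theorem \ref{main}.

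(2) \ Suppose that there is such a decomposition, and let $f,g$ be as in Lemma \ref{necS}, with $p=q=p_K$. Both have nonnegative real part. If $f(0)=0$ then $f=0$ and $g=-z$, which is impossible. So $(p_K,f)$ satisfies (S). Now $\frac12(1+z)$ is the average of $f$ and $1-g$, and $1-g$ has range in $K$. By concavity $d_{p_K}(\frac12(1+z))\ge\frac12d_{p_K}(f(z))$. This gives \eqref{logK}, a contradiction.
\end{proof}

{\bf Remarks.} 1) \ If $\|x\|<1$, apply (1) to $(1+\epsilon)^2x$ for small $\epsilon$, and divide by $(1+\epsilon)^2$. This recovers \cite[Theorem 2.2]{BRIII}. One cannot take $\epsilon=0$ in (1), by the example in \cite{BRIII} or by (2) with $K=\Delta$.

\smallskip

2) \ Condition \eqref{logK} holds for the right half of the closed unit disk. For a further example, let $Z=-Z$ be a closed subset of $\Tdb$ containing $1$ and $i$. Let $K$ be cut out by the tangents to $\Delta$ at the points $\frac12(1+\zeta)$, for $\zeta\in Z$. The distance in \eqref{logK} is then $\frac14\dist(e^{it},Z)^2$. So for this $K$ the decomposition always exists iff $\log\dist(\cdot,Z)$ is integrable on $\Tdb$, that is, iff $Z$ is a Beurling--Carleson set.

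\section{The best constant for accretive decompositions}

An operator $a$ on $H$ is of {\em class $C_\rho$} if there is a unitary $U$ on a larger space with $a^n=\rho P_HU^n|_H$ for all $n\ge1$. These classes increase with $\rho$. For $1\le\rho\le2$, the operator $a$ is of class $C_\rho$ iff
$$
(2-\rho)\|a\xi\|^2+2(\rho-1)|\langle a\xi,\xi\rangle|\le\rho\|\xi\|^2,\qquad\xi\in H
$$
(see \cite[Section I.11]{NF}). If $\rho<2$, expanding the square shows that this is equivalent to
\begin{equation}\label{crho}
\|a+\lambda(R-1)1\|\le R\quad\text{for all }\lambda\in\Tdb,\qquad\text{where }R=\frac1{2-\rho}.
\end{equation}

\begin{theorem}\label{rho}
Let $\rho_0=2\pi/(\pi+2)$.
\begin{itemize}
\item[(1)] Let $A$ be an approximately unital operator algebra, and let $\rho>\rho_0$ and $\epsilon>0$. Then every $x\in\Ball(A)$ equals $a-b$ for some $a,b\in{\mathfrak c}_A$ which are of class $C_\rho$ and have norm at most $1+\epsilon$.
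\item[(2)] If the contraction $x_1$ in the commutative algebra $A_1$ equals $a-b$ with $a,b\in{\mathfrak r}_{A_1}$, then $a$ is not of class $C_{\rho_0}$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) \ We may assume that $\rho<2$. Consider the even function
$$
e(z)=\frac2\pi\Big(z+\frac1z\Big)\arctan z .
$$
It lies in $A(\Ddb)$, and it is analytic near $\pm1$. For $|t|<\frac\pi2$ we have
$$
\arctan e^{it}=\frac\pi4+\frac i2\int_0^t\sec s\,ds,
$$
and the last integral has modulus at most $|\tan t|$. It follows that $\re e(e^{it})=|\cos t|$ and $|{\rm Im}\,e(e^{it})|\le\frac2\pi|\sin t|$ for all $t$. Hence $f_0(z)=\frac12(z+e(z))$ satisfies $\re f_0\ge0$ and $|f_0|\le1$. Also
$$
f_0(-1)=0,\qquad f_0(1)=1,\qquad f_0'(1)=\frac12+\frac1\pi=\frac1{\rho_0}.
$$
Put
$$
f(z)=(1-\delta)f_0(z)+\delta\,\frac{1+z}2,\qquad g(z)=f(-z),
$$
with $\delta\in(0,1)$ so small that $f'(1)\ge1/\rho$. Then $f-g=z$, $f(-1)=0$ and $f(1)=1$. On $\Tdb$ we have
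\begin{equation}\label{est}
1-|f|\ge\frac\delta8|1-z|^2,\qquad\re f\ge\frac\delta4|1+z|^2,\qquad|f|\le M|1+z|,
\end{equation}
for some constant $M$. By the last two inequalities, for large $t$ the disk $\Gamma_t=\{w:|w-t|\le t\}$ contains the range of $f$, and $\dist(f,\partial\Gamma_t)\ge c|1+z|^2$ on $\Tdb$ for some $c>0$.

Let $p=q$ be the pencil formed by $\Gamma_t$, the disk $|w|\le1+\epsilon$, and the disks
$$
\Gamma^\lambda=\{w:|w+\lambda(R-1)|\le R\},\qquad\lambda\in\Tdb,
$$
with $R$ as in \eqref{crho}. It is regular, and the members of $A_p$ have all the required properties. Since $R>1$, the disk $\Gamma^\lambda$ contains $\overline{\Ddb}$, and its boundary meets $\overline{\Ddb}$ only at $\lambda$. By \eqref{est}, $d_p(f)$ dominates a positive multiple of $|1-z|^2|1+z|^2$ on $\Tdb$. So (S) holds.

We check (J) with Lemma \ref{julia}. Case (1) applies to the disk $|w|\le1+\epsilon$, and to $\Gamma^\lambda$ for $\lambda\ne1$. Case (2) applies to $\Gamma_t$, with $\zeta=-1$. It also applies to $\Gamma^1$, with $\zeta=1$. Indeed, here
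$$
\frac1{R'}=2-\rho+\frac1{f'(1)}\le2,
$$
so the disk $\Gamma'$, which has diameter $[1-2R',1]$, contains $0$. The same arguments apply to $g$, and Theorem \ref{main} gives the result.

(2) \ Suppose that $a=(F,G,\alpha)$ is of class $C_\rho$, where $1\le\rho<2$. We show that $\rho>\rho_0$. Let $f,g$ be as in Lemma \ref{necS}, with $p(w)=q(w)=w$. As in the proof of Theorem \ref{numr} (2) we have $f(0)\ne0$. So (S) holds, and in particular $\re g>0$ almost everywhere on $\Tdb$. Also $\re g\ge-\re z$, since $\re f\ge0$. Therefore
\begin{equation}\label{lower}
L:=\int\frac{\re g(z)}{1-\re z}\,dm(z)>\frac1{2\pi}\int_{-\pi/2}^{\pi/2}\frac{\cos s}{1+\cos s}\,ds=\frac12-\frac1\pi .
\end{equation}

For $\frac12\le r<1$ take $\theta(z)=(r-z)/(1-rz)$. Then $H_\theta$ is two dimensional, and $S_\theta$ has eigenvalues $0$ and $r$. So
$$
a_\theta=f(r)(1-Q_\theta)+\alpha_\theta Q_\theta,\qquad\|1-Q_\theta\|=1/r .
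$$
By \eqref{crho} with $\lambda=1$, the operator $u(1-Q_\theta)+\beta Q_\theta$ is a contraction, where
$$
u=\frac{f(r)+R-1}R,\qquad\beta=\frac{\alpha_\theta+R-1}R .
$$
As $r\to1$ we have $\alpha_\theta\to0$, and so $\beta\to\rho-1\in[0,1)$. For $r$ near $1$, apply to this contraction the automorphism of $\Ddb$ which takes $\beta$ to $0$. Von Neumann's inequality gives $|u-\beta|\le r|1-\bar\beta u|$. Since $1-|u|^2\le2(1-\re u)$, we get
$$
1-r^2\le\frac{(1-|\beta|^2)(1-|u|^2)}{|1-\bar\beta u|^2}\le\frac{1+|\beta|}{1-|\beta|}\cdot\frac2R\,\big(1-r-\re g(r)\big).
$$
Here $(1+|\beta|)/(1-|\beta|)\to\rho R$. Also, by the Poisson formula and Fatou's lemma,
$$
\liminf_{r\to1}\frac{\re g(r)}{1-r}=\liminf_{r\to1}\int\frac{(1+r)\re g(z)}{|z-r|^2}\,dm(z)\ge L .
$$
Dividing the previous inequality by $2(1-r)$ and letting $r\to1$, we conclude that $1\le\rho(1-L)$. By \eqref{lower}, $1<\rho(\frac12+\frac1\pi)$. That is, $\rho>\rho_0$.
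\end{proof}

\begin{corollary}
The inclusion \eqref{quest} holds for every approximately unital function algebra. It fails for a commutative approximately unital operator algebra.
\end{corollary}

\begin{proof}
In a function algebra the norm equals the numerical radius, so the first assertion is Theorem \ref{rho} (1) with $\rho=2$. The second follows from Theorem \ref{rho} (2), since $C_1\subset C_{\rho_0}$.
\end{proof}

{\bf Remark.} In the proof of Theorem \ref{rho} (2), the algebra $A_0$ served only to make \eqref{lower} strict. Below the endpoint a much smaller example suffices. Let $r_n\nearrow1$ in $[\frac12,1)$, and let $Q_n\in M_2$ be idempotents of norm $1/r_n$. The operators
$$
f\oplus\bigoplus_n\big(f(r_n)(1-Q_n)+\alpha_nQ_n\big),\qquad f\in A(\Ddb),\ (\alpha_n)\in c_0,
$$
form a separable commutative operator algebra, which has a cai as in Lemma \ref{iscai}. Let $x$ be the contraction given by $f=z$ and $\alpha=0$. The proof above shows that if $x=a-b$ with $a$ and $b$ accretive, then $a$ is not of class $C_\rho$ for any $\rho<\rho_0$. In particular $\|a\|>1$.

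\end{document}
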